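# The Yamabe flow on edge spaces by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahuaud and Vertman state that the Yamabe flow of a feasible edge metric exists for a short time in a Hölder space $\Lambda^{2k+\alpha}$, $k\ge1$, if the initial scalar curvature lies in that space. We prove the case $k=1$, for the full range of $\alpha$ and under a weaker hypothesis, without heat kernels or parabolic regularity theory. **For every $k\ge2$ the printed statement is false**, and we give a counterexample. Our existence proof also gives a corrected statement for all $k$.

## 1. Results

### Setting

We use the setting of [BV1]. The space $\overline M=M\cup B$ is compact and $\dim M=m$. Near the edge $B$ we have $M=(0,1)_x\times Y$ and
$$g=g_0+h,\qquad g_0=dx^2+\phi^*g_B+x^2\kappa .$$
Here $\phi:(Y,\phi^*g_B+\kappa)\to(B,g_B)$ is a Riemannian submersion of closed manifolds. Its fibre $F$ has dimension $f\geq1$ and is connected. (Connectedness is implicit in [BV1], where harmonic functions on $F$ are taken to be constant.) We write $y$ for coordinates on $B$ and $z$ for coordinates on $F$. A *feasible* metric satisfies:

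* **(F1)** $h$ is smooth up to $x=0$, and $|h|_{g_0}=O(x^2)$.
* **(F2)** The first nonzero eigenvalue of each fibre is $\lambda_0>f$.
* **(F3)** The Laplacian of $Y$ preserves $\phi^*C^\infty(B)$.

The fibres are also assumed isospectral in [BV1], which we do not need. Define $\alpha_0>0$ by $(1+\alpha_0)(f+\alpha_0)=\lambda_0$, and fix any $0<\alpha<\min\{\alpha_0,1\}$.

Put $L=-\Delta_g=\operatorname{div}\operatorname{grad}$, $R=\operatorname{scal}(g)$ and $\beta=(m-2)/2$. Then $e^{2u}g$ is a Yamabe flow starting at $g$ exactly when
$$e^{2u}u_t=(m-1)\big(Lu+\beta|\nabla u|^2\big)-\tfrac12R,\qquad u(0)=0. \tag{1}$$

Let $\mathcal X$ be the space called $x^{-1}\mathcal V_e'$ in [BV1]. It consists of the smooth vector fields on $M$ that near the edge have the form
$$X=X^0\partial_x+X^i\partial_{y^i}+X^\nu x^{-1}\partial_{z^\nu},$$
with coefficients smooth up to $x=0$ and $X^i|_{x=0}$ independent of $z$.

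Let $d$ be the distance of $g$. Let $\Lambda^\alpha$ be the space of functions on $\overline M\times[0,T]$ with
$$|w(p,t)-w(p',t')|\le C\big(d(p,p')^\alpha+|t-t'|^{\alpha/2}\big).$$
With derivatives taken as distributions in the interior, set
$$\Lambda^{2+\alpha}=\{w:\ w,\ w_t,\ Lw,\ Xw\in\Lambda^\alpha\text{ for all }X\in\mathcal X\},$$
$$\Lambda^{2k+\alpha}=\{w:\ L^jw\in\Lambda^{2+\alpha}\text{ for }0\le j<k\}.$$
The main theorem of [BV1, §1.3] asserts the following for $k\geq1$.

> **(BV$_k$)** If $g$ is feasible and $R\in\Lambda^{2k+\alpha}$, then (1) has a solution $u\in\Lambda^{2k+\alpha}$ for some $T>0$.

### What is proved here

Equation (1) has a unique formal solution $\sum_{j\ge1}u_jt^j/j!$ with $u_j\in C^\infty(M)$. Its first coefficients are
$$u_1=-\tfrac12R,\qquad u_2=-\tfrac12\big((m-1)LR+R^2\big).$$

**Theorem A.** *Let $g$ be feasible.*

1. *If $R$ and $LR$ are bounded, then (1) has a unique solution $u\in\Lambda^{2+\alpha}$ for some $T>0$. In particular (BV$_1$) holds.*
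2. *If $k\geq 1$ and $u_1,\dots,u_{k+1}$ are bounded, then for some $T>0$ the solution satisfies $\partial_t^ju\in\Lambda^{2+\alpha}$ for $0\le j<k$.*
3. *If $R\in\Lambda^{4+\alpha}$, then $v=\int_0^ue^{\beta s}ds$ lies in $\Lambda^{4+\alpha}$ for some $T>0$.*

**Theorem B.** *There is a feasible metric in dimension $5$, with $R\in C_c^\infty(M)$, for which (1) has no solution in $\Lambda^{4+\alpha'}$ for any $T>0$ and any $\alpha'\in(0,1)$. Hence (BV$_k$) is false for every $k\ge2$.*

Thus (BV$_k$) is settled for every $k$. Part 2 of Theorem A repairs it by using time derivatives in place of powers of $L$. Part 3 repairs the case $k=2$ by changing the unknown. The gap in [BV1] is in the first lemma of §5, which is proved for $k=1$ and said to extend verbatim. In fact $u\mapsto|\nabla u|^2$ need not map $\Lambda^{4+\alpha}$ to $\Lambda^{2+\alpha}$.

### Previous work and credit

The proof in [BV1] starts from the microlocal heat kernel construction of Mazzeo and Vertman [MV]. It refines the kernel's expansion, derives parabolic Schauder estimates at each corner of a blown-up space, and applies a contraction argument. The sequel [BV2] treats uniqueness and long-time existence in the same framework.

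Shao [S] and Roidos [Ro] construct singular Yamabe flows by maximal regularity in other function spaces. Carron, Lye and Vertman [CLV] treat much more general spaces, with weaker regularity. On the linear side, Akutagawa, Carron and Mazzeo [ACM] relate Hölder regularity to the first eigenvalue of the links. Guo and Song [GS] and de Borbon and Edwards [dBE] prove conical Schauder estimates by harmonic approximation across scales. This account is from memory, as I could not search the literature.

The simplification here is that **no Schauder theory on the singular space is needed**. The proof has two steps.

* A bounded function with bounded Laplacian has Hölder first derivatives (§3). Its fibre average solves a nonsingular equation, and the remainder is controlled by the barrier $x^{1+\alpha}$.
* The maximum principle bounds $v$, $v_t$ and $v_{tt}$ (§4). The equation then bounds $Lv$ and $Lv_t$, and the first step gives all the required regularity.

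There is no heat kernel, maximal regularity theorem, eigenfunction expansion or iteration across scales.

The individual devices are classical: Carleman's differential inequality for cross-sectional $L^2$ norms, Kato's inequality and Yosida's approximation. Section 5 uses Alexandrov reflection, which Ye [Y] applied to the Yamabe flow. The only PDE results quoted for Theorem A concern smooth, uniformly elliptic operators: interior estimates, solvability of the Dirichlet problem and the maximum principle [GT, Chapters 3, 6, 8, 9].

## 2. Preliminaries

Let $L_0$, $L_Y$ and $L_F$ denote $\operatorname{div}\operatorname{grad}$ for $g_0$, for $Y$ and for the fibres.

**Rescaled charts.** Around a point $p$ with $r=x(p)\le\frac12$, use the coordinates
$$\big((x-r)/r,\ (y-y(p))/r,\ z-z(p)\big).$$
Let $Q_p\subset 2Q_p$ be coordinate balls about $p$ of small fixed radii. *Norms on these balls are taken in these coordinates.*

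The metrics $r^{-2}g$ and $r^{-2}g_0$ are uniformly positive definite there, with all derivatives bounded uniformly in $p$. So the classical interior estimates, which include the corresponding regularity of distributional solutions, read
$$\|w\|_{C^{1,\alpha}(Q_p)}\le C\big(\|w\|_{L^2(2Q_p)}+\|x^2Lw\|_{L^\infty(2Q_p)}\big), \tag{2}$$
$$\|w\|_{C^{2,\alpha}(Q_p)}\le C\big(\|w\|_{L^\infty(2Q_p)}+\|x^2Lw\|_{C^{\alpha}(2Q_p)}\big). \tag{3}$$
They also hold for $L_0$. By (F1), the two rescaled metrics differ by $O(r^2)$ in $C^1$. Their Laplacians are $r^2L$ and $r^2L_0$, so
$$|(L-L_0)w|(p)\le C\|w-w(p)\|_{C^2(Q_p)}. \tag{4}$$

**Fibre averages.** The volume form of $g_0$ is $x^fdx\,d\mathrm{vol}_Y$, and
$$|dw|_{g_0}^2=w_x^2+|d_Yw|^2+(x^{-2}-1)|d_Fw|^2.$$
Therefore
$$L_0=\partial_x^2+\frac fx\partial_x+L_Y+(x^{-2}-1)L_F .$$
Let $\Pi$ be the mean over the fibres, an orthogonal projection in $L^2(Y)$. Condition (F3) says that $L_Y\Pi=\Pi L_Y\Pi$. Taking adjoints gives $\Pi L_Y=L_Y\Pi$. Also $\Pi L_F=L_F\Pi=0$. Hence, on $C^2$ functions,
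$$\Pi L_0=L_0\Pi. \tag{5}$$

By (F3), $L_Y$ induces a smooth elliptic operator $L'$ on $B$ that annihilates constants. Write $x=|\xi|$ with $\xi\in\mathbb R^{f+1}$. On functions of $(x,y)$, the operator $L_0$ then agrees with the *nonsingular* elliptic operator
$$\mathcal L=\textstyle\sum_i\partial_{\xi_i}^2+L'\qquad\text{on }\mathbb R^{f+1}\times B.$$

**Chain rule.** The tensor $g^{-1}$ is a finite sum of products $X\otimes X'$ with $X,X'\in\mathcal X$. For $g_0^{-1}$, use $\partial_x$, horizontal lifts of fields on $B$, and $x^{-1}$ times vertical fields. By (F1), $g^{-1}-g_0^{-1}$ is a smooth combination of products of $x\partial_x,x\partial_y,\partial_z$, and all smooth multiples of these fields lie in $\mathcal X$.

Thus $\langle\nabla w,\nabla w'\rangle\in\Lambda^\alpha$ for $w,w'\in\Lambda^{2+\alpha}$. By the chain rule, *a smooth function of finitely many elements of $\Lambda^{2+\alpha}$ lies in $\Lambda^{2+\alpha}$*. The derivatives involved are classical on $M$, by interior regularity.

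## 3. The elliptic estimate

Let
$$D=\{w\in L^\infty(M):Lw\in L^\infty(M)\},\qquad \|w\|_D=\|w\|_\infty+\|Lw\|_\infty .$$
Here $Lw$ is a distribution on $M$, and no condition is imposed at the edge.

**Proposition.** *For $w\in D$ and $X\in\mathcal X$,*
$$\|Xw\|_{C^\alpha(\overline M,d)}\le C_X\|w\|_D .$$
*In particular, $w$ is Lipschitz with constant at most $C\|w\|_D$. If $B$ is a point, then also $|\nabla w|=O(x^\alpha)$.*

*Proof.* Assume $\|w\|_D\le1$. Away from the edge, interior estimates suffice.

**Step 1: replacing $L$ by $L_0$.** By (4), $L(x^2)$ is bounded. Choose $K>0$ with $(L-Kx^{-2})x^2\le-1$ for $x\le\frac12$. Solve
$$(L-Kx^{-2})q=Lw$$
on $\{\delta<x<\frac12\}$ with zero boundary values. The maximum principle gives $|q|\le x^2$. A weak-$*$ limit as $\delta\to0$ is a solution $q$ on $\{0<x<\frac12\}$ with the same bound. Then $|Lq|\le K+1$, so (2) gives
$$\|q\|_{C^{1,\alpha}(Q_p)}\le Cx(p)^2\qquad\text{for }x(p)\le\tfrac13. \tag{6}$$

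The function $\tilde w=w-q$ satisfies $x^2L\tilde w=-Kq$. Hence $|L\tilde w|\le K$, and (3) bounds $\tilde w$ in $C^{2,\alpha}(Q_p)$ for $x(p)\le\frac14$. By (4), $L_0\tilde w$ is bounded there.

Put $\bar w=\Pi\tilde w$ and $w^\perp=\tilde w-\bar w$. These are $C^2$ functions, and (5) gives
$$|\bar w|+|L_0\bar w|+|w^\perp|+|L_0w^\perp|\le C_1\qquad\text{for }0<x\le\tfrac14 .$$

**Step 2: the average.** Regard $\bar w$ as a function of $(\xi,y)$. Its singularity at $\xi=0$ is removable. To see this, solve the Dirichlet problem for $\mathcal L$ on $\{|\xi|<\frac14\}\times B$, with the bounded right side $L_0\bar w$ and the boundary values of $\bar w$. The solution differs from $\bar w$ by a bounded function that is $\mathcal L$-harmonic for $\xi\ne0$ and vanishes on the outer boundary. Since
$$\mathcal L\log(1/x)=-(f-1)x^{-2}\le0,$$
the absolute value of this difference is at most $\varepsilon\log(1/x)$ for every $\varepsilon>0$. So it is zero.

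The interior estimate for $\mathcal L$ now bounds $\bar w$ in $C^{1,\alpha}(\{|\xi|\le\frac15\}\times B)$. As $\bar w$ is even in $\xi$, we conclude that
$$\partial_x\bar w,\ \partial_y\bar w\ \text{ are bounded in }C^\alpha\text{ as functions of }(x,y),\qquad|\partial_x\bar w|\le Cx^\alpha . \tag{7}$$

**Step 3: the remainder.** Let $N=\big(\Pi[(w^\perp)^2]\big)^{1/2}$. Where $N>0$, put $\theta=w^\perp/N$, so that $\Pi\theta=0$ and $\Pi(\theta^2)=1$. The product rule gives
$$L_0(N\theta^2)+\theta^2L_0N=2\theta L_0w^\perp+2N|d\theta|_{g_0}^2 .$$
Apply $\Pi$. By (5), the left side becomes $2L_0N$. By (F2), $\Pi|d\theta|_{g_0}^2\ge\lambda_0x^{-2}$. Thus
$$(L_0-\lambda_0x^{-2})N\ge-C_1\qquad\text{where }N>0 .$$

For the barrier $\psi=Ax^{1+\alpha}+\varepsilon\log(1/x)$ we have
$$(L_0-\lambda_0x^{-2})\psi\le-A\big[\lambda_0-(1+\alpha)(f+\alpha)\big]x^{\alpha-1}.$$
The bracket is positive because $\alpha<\alpha_0$, and $x^{\alpha-1}\ge1$ because $\alpha<1$. Fix $A$, independently of $\varepsilon$, so that the right side is at most $-C_1$ and $\psi\ge N$ at $x=\frac14$.

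We have $N-\psi\to-\infty$ as $x\to0$. At a positive interior maximum of $N-\psi$ we would have $N>0$ and
$$0\ge L_0(N-\psi)\ge\lambda_0x^{-2}(N-\psi)>0,$$
which is impossible. So $N\le\psi$, and letting $\varepsilon\to0$ gives $N\le Ax^{1+\alpha}$.

This bounds the $L^2(2Q_p)$ norm of $w^\perp$ by $Cx(p)^{1+\alpha}$. Estimate (2) for $L_0$ yields
$$\|w^\perp\|_{C^{1,\alpha}(Q_p)}\le Cx(p)^{1+\alpha}\qquad\text{for }x(p)\le\tfrac18. \tag{8}$$

**Step 4: conclusion.** Write
$$Xw=X^i\partial_{y^i}\bar w+\zeta,\qquad\zeta=X^0\partial_x\bar w+X(q+w^\perp).$$
Each $X^i$ has bounded gradient, since $\partial_zX^i=O(x)$. So the first term is bounded in $C^\alpha$ by (7).

By (6), (7) and (8), $\|\zeta\|_{C^\alpha(Q_p)}\le Cx(p)^\alpha$. Let $x(p')\le x(p)\le\frac18$. If $p'\in Q_p$, undoing the rescaling gives $|\zeta(p)-\zeta(p')|\le Cd(p,p')^\alpha$. Otherwise $d(p,p')\ge cx(p)$, and the same inequality follows from $|\zeta|\le Cx^\alpha$.

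Finally, if $B$ is a point, then $Xw=\zeta=O(x^\alpha)$. ∎

## 4. Proof of Theorem A

Existence in part 1 is the case $k=1$ of part 2. So assume that $u_1,\dots,u_{k+1}$ are bounded. In this section $\|\cdot\|$ is the norm of $L^\infty(M)$.

**Step 1: removing the gradient term.** Put $v=\int_0^ue^{\beta s}ds$ and $S=R/(2(m-1))$. Then $1+\beta v=e^{\beta u}$ and $Lv=e^{\beta u}(Lu+\beta|\nabla u|^2)$. So (1) is equivalent to
$$a(v)v_t=Lv-S(1+\beta v),\qquad v(0)=0, \tag{9}$$
where $a(v)=e^{2u}/(m-1)$ is smooth and positive for $|v|\le1/m$.

The formal derivatives $v_j$ of $v$ at $t=0$ are polynomials in $u_1,\dots,u_j$, and conversely. Hence $v_1,\dots,v_{k+1}$ are bounded. Differentiating (9) formally at $t=0$ shows that $Lv_1,\dots,Lv_k$ are bounded too. Thus $S=-v_1/(m-1)$ lies in $D$, as do the coefficients of
$$P(t)=\sum_{j=1}^kv_jt^j/j! .$$
For $k=1$, this is simply $P=-tR/2$.

**Step 2: an approximating ODE.** For $\varphi\in L^\infty$, let $J_\varepsilon\varphi$ be the unique minimizer of
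$$\int_M\varepsilon|\nabla w|^2+(w-\varphi)^2$$
over $w\in H^1_0(M)$. The map $J_\varepsilon$ is linear, and $(1-\varepsilon L)J_\varepsilon\varphi=\varphi$. Truncation at $\pm\|\varphi\|$ does not increase the integral, so $\|J_\varepsilon\varphi\|\le\|\varphi\|$. Hence
$$L_\varepsilon:=LJ_\varepsilon=(J_\varepsilon-1)/\varepsilon$$
is a bounded operator on $L^\infty$.

It obeys a maximum principle. If $w$ is a $C^1$ curve in $L^\infty$, and $c\ge0$ and $G$ are continuous curves in $L^\infty$, then
$$w_t=cL_\varepsilon w+G\quad\Longrightarrow\quad\|w(t)\|\le\|w(0)\|+\int_0^t\|G\| . \tag{10}$$
Indeed, for small $s>0$,
$$w(t+s)=\Big(1-\frac{sc}\varepsilon\Big)w(t)+\frac{sc}\varepsilon J_\varepsilon w(t)+sG(t)+o(s).$$
The first two terms form a pointwise convex combination of functions bounded by $\|w(t)\|$. So the upper right derivative of $\|w\|$ is at most $\|G\|$, which proves (10).

Now consider
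$$a(v)v_t=L_\varepsilon(v-P)+LP-S(1+\beta v),\qquad v(0)=0. \tag{11}$$
This is a smooth ODE in the ball $\{\|v\|<1/m\}$ of $L^\infty$. By Picard's theorem it has a maximal solution $v=v_\varepsilon$, smooth in $t$.

Put $w=w_\varepsilon=v_\varepsilon-P$ and $w^{(j)}=\partial_t^jw$. Then
$$w^{(j)}(0)=0\quad(0\le j\le k),\qquad w^{(k+1)}(0)=v_{k+1}. \tag{12}$$
This follows by induction. If $w^{(0)},\dots,w^{(j)}$ vanish at $t=0$ and $j\le k$, then the $j$-th derivatives of (11) and (9) at $t=0$ are the same equation. Hence $\partial_t^{j+1}v_\varepsilon(0)=v_{j+1}$.

**Step 3: bounds independent of $\varepsilon$.** Differentiating (11) gives
$$a(v)\,\partial_tw^{(j)}=L_\varepsilon w^{(j)}+G_j, \tag{13}$$
where
$$G_0=LP-S(1+\beta v)-a(v)P_t,\qquad G_{j+1}=\partial_tG_j-a'(v)v_t\,w^{(j+1)} .$$
Each $G_j$ is a polynomial in $w^{(1)},\dots,w^{(j)}$. Its coefficients are built from $S$, derivatives of $a$ at $v$, and time derivatives of $P$ and $LP$. They are therefore bounded independently of $\varepsilon$ for $t\le1$. Moreover, $G_1$ is quadratic in $w^{(1)}$, and $G_j$ is affine in $w^{(j)}$ for $j\ge2$.

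Apply (10) to (13), with $c=1/a(v)$. For $j=1$ we get
$$\|w^{(1)}(t)\|\le C\int_0^t\big(1+\|w^{(1)}\|^2\big).$$
So $\|w^{(1)}\|\le1$, and hence $\|v(t)\|\le C't$, as long as the solution exists and $t\le\min\{1,1/(2C)\}$. Choose $T>0$ in this range with $C'T\le1/(2m)$. Then $v$ has bounded speed and stays in half the ball, so it exists on $[0,T]$ for every $\varepsilon$.

For $j=2,\dots,k+1$ in turn, (10) and (12) give
$$\|w^{(j)}(t)\|\le C+C\int_0^t\big(1+\|w^{(j)}\|\big),$$
and Gronwall's inequality bounds $w^{(j)}$. Equation (13) then bounds $L_\varepsilon w^{(j)}$ for $j\le k$. Altogether,
$$\|w^{(j)}\|+\|w^{(j+1)}\|+\|L_\varepsilon w^{(j)}\|\le C\qquad(0\le j\le k,\ \ 0\le t\le T). \tag{14}$$

**Step 4: the limit.** Let $\hat v_\varepsilon=P+J_\varepsilon w_\varepsilon$. By (14), for $j\le k$,
$$\|\partial_t^j\hat v_\varepsilon\|_D+\|\partial_t^{j+1}\hat v_\varepsilon\|\le C,\qquad
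\|\partial_t^j(\hat v_\varepsilon-v_\varepsilon)\|=\varepsilon\|L_\varepsilon w^{(j)}\|\le C\varepsilon . \tag{15}$$
By the Proposition, the functions $\partial_t^j\hat v_\varepsilon$, $j\le k$, are uniformly Lipschitz on $\overline M\times[0,T]$. By Arzelà–Ascoli, along some sequence $\varepsilon\to0$ they converge uniformly to Lipschitz functions $\partial_t^jv$. By (15), so do the $\partial_t^jv_\varepsilon$.

Equation (11) reads
$$a(v_\varepsilon)\partial_tv_\varepsilon=L\hat v_\varepsilon-S(1+\beta v_\varepsilon).$$
Passing to the limit in distributions shows that $v$ solves (9).

Let $j<k$. We check that $\partial_t^jv\in\Lambda^{2+\alpha}$.

* The functions $\partial_t^jv$ and $\partial_t^{j+1}v$ are Lipschitz.
* So is $L\partial_t^jv=\partial_t^j\big(a(v)v_t+S(1+\beta v)\big)$, because $S\in D$ is Lipschitz.
* The bound $\|\partial_t^{j+1}\hat v_\varepsilon\|_D\le C$ gives $\|\partial_t^jv(t)-\partial_t^jv(t')\|_D\le C|t-t'|$ in the limit. By the Proposition, $X\partial_t^jv$ is a Lipschitz curve in $C^\alpha(\overline M)$, so it lies in $\Lambda^\alpha$.

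Since $\partial_t^ju$ is a smooth function of $v,\dots,\partial_t^jv$, the chain rule of §2 gives $\partial_t^ju\in\Lambda^{2+\alpha}$. This proves part 2 and existence in part 1, and with it (BV$_1$).

**Uniqueness.** The difference $W$ of two solutions of (9) satisfies $a(v)W_t=LW+cW$ with $c$ bounded and $W(0)=0$. Let $\ell\ge1$ be smooth on $M$ and equal to $\log(1/x)$ near the edge. By (4), $L\ell\le C$. For large $K$, the function $\varepsilon e^{Kt}\ell$ is therefore a supersolution that tends to infinity at the edge. Hence $|W|\le\varepsilon e^{Kt}\ell$ for all $\varepsilon>0$, and $W=0$.

**Part 3.** Let $R\in\Lambda^{4+\alpha}$. Then $v_2$, a linear combination of $LS$ and $S^2$, lies in $D$. So $v_3$ is bounded, and the argument above with $k=2$ gives $v,v_t\in\Lambda^{2+\alpha}$. By (9) and the chain rule, $Lv\in\Lambda^{2+\alpha}$. Thus $v\in\Lambda^{4+\alpha}$. ∎

## 5. Proof of Theorem B

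We show that the flow immediately creates a term of size $x^\gamma$ with $\gamma<\frac32$, which membership in $\Lambda^{4+\alpha'}$ forbids. We use the classical parabolic maximum principles and Hopf's boundary lemma [PW, Chapter 3], at smooth points only.

**The metric.** Let $F=S^2\times S^2$ with $\kappa=\frac13(g_{S^2}+g_{S^2})$. Then
$$f=4,\qquad \operatorname{scal}(\kappa)=12=f(f-1),\qquad\lambda_0=6>f.$$
In particular, the cone metric $dx^2+x^2\kappa$ is scalar flat. Let $\varphi$ be the first Euclidean coordinate of the first sphere, so that $L_F\varphi=-6\varphi$. Then $x^\gamma\varphi$ is harmonic on the cone for
$$\gamma=\frac{\sqrt{33}-3}2\in\Big(1,\frac32\Big),\qquad\text{since }\gamma(\gamma+3)=6.$$

Glue $S^2\times\overline{\mathbb B^3}$ to the cone $(0,1]\times F$ along $x=1$. This gives $M\cong S^2\times\mathbb R^3$, with $B$ the single tip. Let $\sigma$ be the reflection of the first sphere that sends $\varphi$ to $-\varphi$. Extend the cone metric to a $\sigma$-invariant metric $\hat g$ on $M$, by averaging any smooth extension.

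The set $M_+=\{\varphi>0\}$ is connected. Choose $0\le\eta\in C_c^\infty(M_+)$, not identically zero and vanishing on the cone, and set
$$g=(1+\eta)^{4/3}\hat g .$$
This metric is feasible, with $h=0$. Its scalar curvature lies in $C_c^\infty(M)$, hence in every $\Lambda^{2k+\alpha}$.

Suppose that $u\in\Lambda^{4+\alpha'}$ solves (1) on $[0,T]$, and write $T=4\tau$. Put
$$V=(1+\eta)e^{3u/2},\qquad W=V-V\circ\sigma .$$

**Upper bound.** Fix $t$. By the definition of $\Lambda^{4+\alpha'}$, both $L^2u$ and $Lu_t=\partial_tLu$ are bounded. So $u$, $Lu$ and $u_t$ lie in $D$, and they are Lipschitz by the Proposition. Since $\beta=\frac32\neq0$, equation (1) shows that $|\nabla u|^2$ is Lipschitz.

By the Proposition, $|\nabla u|^2$ also tends to zero at the tip. Hence $|\nabla u|^2\le Cx$. The cross-section at distance $x$ has diameter $O(x)$, and $\eta=0$ on the cone. Therefore
$$|W|\le Cx^{3/2}\qquad\text{on the cone}. \tag{16}$$

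**Lower bound.** The metrics $e^{2u}g=V^{4/3}\hat g$ form a Yamabe flow. With $\hat L=-\Delta_{\hat g}$, this means
$$\tfrac14V^{4/3}V_t=\hat LV-\tfrac3{16}\operatorname{scal}(\hat g)V .$$
The function $V\circ\sigma$ solves the same equation. Subtracting, and using that $V_t$ is bounded, we get
$$AW_t=\hat LW+cW,$$
where $c$ is bounded and $A=\frac14V^{4/3}$ lies between two positive constants.

The function $W$ is continuous on $\overline M\times[0,T]$. It vanishes on $\{\varphi=0\}$ and at the tip, and $W(0)=\eta$ on $M_+$. The weak maximum principle gives $W\ge0$ on $M_+$. For large $K$, the function $\tilde W=e^{Kt}W$ therefore satisfies
$$A\tilde W_t-\hat L\tilde W\ge0\qquad\text{on }M_+.$$
By the strong maximum principle, $\tilde W>0$ on $M_+\times(0,T)$. By Hopf's lemma, its inward normal derivative is positive on $\{\varphi=0\}\times(0,T)$.

Choose $\mu>0$ with $\mu\sup A\le10$ and $r:=\sqrt{\mu\tau}<1$. On $\Omega=\{x\le r,\ \varphi\ge0\}\times[\tau,3\tau]$ consider
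$$Z=x^\gamma\varphi\,\big(x^2+\mu(t-2\tau)\big).$$
It is a subsolution, because
$$AZ_t-\hat LZ=(A\mu-4\gamma-10)\,x^\gamma\varphi\le0 .$$

We have $Z\le0$ at $t=\tau$, and $Z=0$ at the tip and on $\{\varphi=0\}$. On the compact side $\{x=r\}$ of $\Omega$, positivity and Hopf's lemma bound $\tilde W$ below by a positive multiple of $\varphi$.

So for small $\varepsilon>0$ we have $\tilde W\ge\varepsilon Z$ on the parabolic boundary of $\Omega$, including the tip. By the maximum principle this holds throughout $\Omega$. At $t=3\tau$ it gives
$$W\ge c'x^\gamma\varphi\qquad(x\le r,\ \varphi\ge0)$$
with $c'>0$. Since $\gamma<\frac32$, this contradicts (16) as $x\to0$.

Finally, $\Lambda^{2k+\alpha'}\subset\Lambda^{4+\alpha'}$ for $k\ge2$, so this one metric disproves (BV$_k$) for all $k\geq2$. ∎
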